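# The exact range of uniformity in large deviations for the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salins and Theewis proved that the stochastic heat equation with noise coefficient $|\sigma(z)|\le C(1+|z|^\lambda)$ satisfies a large deviation principle in $C([0,T];L^p)$, $2\le p\le\infty$, uniformly over $L^q$-bounded initial data when $q>2\lambda p/(p+2)$. We give a necessary and sufficient condition for uniformity over an arbitrary set of initial data. For power-like $\sigma$ the condition is explicit and deterministic. Uniformity over $L^q$-balls fails below the above exponent, and it holds at that exponent exactly when $q>1$. For $q=1$ the true threshold contains an iterated logarithm.

## 1. Setting and results

Let $D=\mathbb R/2\pi\mathbb Z$ and $T>0$. Let $W$ be space-time white noise and let $b,\sigma:\mathbb R\to\mathbb R$ be Lipschitz. We study
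$$\partial_tX=\Delta X+b(X)+\sqrt\varepsilon\,\sigma(X)\dot W,\qquad X(0)=x.$$
Put $E_p=L^p(D)$ for $1\le p<\infty$ and $E_\infty=C(D)$, and let
$$\mathcal E_p=C([0,T];E_p),\qquad H=L^2((0,T)\times D),\qquad \alpha=\tfrac12+\tfrac1p .$$
Let $S$ be the heat semigroup and $G$ its kernel, and write
$$\mathcal Bf(t)=\int_0^tS(t-s)f(s)\,ds,\qquad \mathcal Zf(t)=\int_0^tS(t-s)f(s)\,dW(s).$$
Let $\mathcal A_N$ be the set of progressively measurable $u$ with $\|u\|_H\le N$ almost surely. For $x\in E_p$, let $X_x^{\varepsilon,u}$ be the solution (see Section 5) of
$$X=S(\cdot)x+\mathcal Bb(X)+\mathcal B(\sigma(X)u)+\sqrt\varepsilon\,\mathcal Z\sigma(X).\tag{1.1}$$
Write $X_x^\varepsilon=X_x^{\varepsilon,0}$, and write $U_x=X_x^{0,0}$ for the noiseless solution. Define
$$\Lambda_x(\varphi)=\inf\{\tfrac12\|u\|_H^2:u\in H,\ X_x^{0,u}=\varphi\},\qquad \Phi_x(s)=\{\Lambda_x\le s\}.$$
The *uniform large deviation principle (ULDP) holds in $\mathcal E_p$ over $A\subset E_p$* if, for all $\delta,s_0>0$,
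$$\liminf_{\varepsilon\to0}\ \inf_{x\in A}\ \inf_{\varphi\in\Phi_x(s_0)}\big(\varepsilon\log\mathbb P(\|X_x^\varepsilon-\varphi\|_{\mathcal E_p}<\delta)+\Lambda_x(\varphi)\big)\ge0,$$
$$\limsup_{\varepsilon\to0}\ \sup_{x\in A}\ \sup_{0\le s\le s_0}\big(\varepsilon\log\mathbb P(\operatorname{dist}(X_x^\varepsilon,\Phi_x(s))\ge\delta)+s\big)\le0 .$$

### Previous results

Cerrai and Röckner [CR] proved the ULDP for reaction-diffusion equations over sets bounded in the supremum norm. Salins [S2] obtained uniformity over all continuous data when $\sigma$ is bounded, or when the drift is sufficiently superlinearly dissipative. Wang and Yang [WY] recently obtained uniformity over all data for a fractional reaction-diffusion equation on $\mathbb R^n$.

For the present equation with unbounded $\sigma$, the best results I know are those of Salins and Theewis [ST]. Assuming $|\sigma(z)|\le C(1+|z|^\lambda)$ with $0<\lambda\le1$, they prove the ULDP in $\mathcal E_p$, $2\le p\le\infty$, over $L^q$-bounded sets when
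$$\lambda<\alpha q .$$
For $p<2$ their result requires $\lambda<q$. They do not treat equality or prove any necessary condition.

### New results

A *gauge* is a continuous function $\omega:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that for some $C$ and some $\beta\in(0,\frac12]$,
$$C^{-1}\theta\,\omega(y)\le\omega(\theta y)\le C\theta^\beta\omega(y)\qquad(0\le\theta\le1,\ y\ge0).\tag{1.2}$$
Examples are $y^\lambda(\log\log(e^e+y))^{-\gamma}$ with $0<\lambda\le1$ and $\gamma\ge0$.

We call $\omega$ an *upper gauge* for $\sigma$ if $|\sigma(z)|\le C(1+\omega(|z|))$. We call it an *exact gauge* if also $\omega(|z|)\le C(1+|\sigma(z)|)$. Every Lipschitz $\sigma$ has the upper gauge $\omega(y)=y$.

**Theorem 1 (all $L^q$-balls).** Let $1\le p\le\infty$ and $1\le q<\infty$. Consider the condition
$$\begin{cases}\omega(y)=O(y^{\alpha q})\text{ as }y\to\infty,&\text{if }q>1,\\[4pt] \sum_{n\ge0}\exp\big(-K4^{\alpha n}/\omega(2^n)^2\big)<\infty\text{ for some }K>0,&\text{if }q=1.\end{cases}\tag{1.3}$$

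(a) If an upper gauge satisfies (1.3), the ULDP holds in $\mathcal E_p$ over every $L^q$-bounded subset of $E_p$.

(b) If an exact gauge violates (1.3), the ULDP fails in $\mathcal E_p$ over $\{x\in C(D):x\ge0,\ \|x\|_q\le R\}$ for every $R>0$.

For the exact gauge $y^\lambda$, this settles every case:

| Parameters | ULDP | Previously |
|---|---|---|
| $\lambda<\alpha q$, except the next row | holds | [ST] |
| $\lambda=q=1$, $p<2$ | holds | not covered |
| $\lambda=\alpha q$, $q>1$ | holds | not covered |
| $\lambda=\alpha q$, $q=1$ | fails | not covered |
| $\lambda>\alpha q$ | fails | not covered |

In particular, for **every** Lipschitz $\sigma$, the ULDP holds in the uniform topology over $L^2$-balls, and in $C([0,T];L^1)$ over $L^1$-balls. If $|\sigma(z)|\asymp|z|^{1/2}(\log\log|z|)^{-\gamma}$ at infinity, it holds in the uniform topology over $L^1$-balls if and only if $\gamma\ge\frac12$.

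Theorem 1 comes from a characterization of arbitrary sets. Let $\mathcal D_n$, $n\ge0$, be the partition of $D$ into $2^n$ dyadic arcs of length $\ell_n=2\pi2^{-n}$. Put $t_n=T4^{-n}$, and $R_I=(0,t_n)\times I$ for $I\in\mathcal D_n$. For a countable family $c$ of nonnegative numbers, let
$$[c]=\sup_{\theta>0}\theta\sqrt{\log(1+\#\{i:c_i>\theta\})}.$$
If $c$ is indexed by all dyadic arcs, let
$$\mathcal N_p(c)=\sup_n\|c\|_{\ell^p(\mathcal D_n)}+[c].$$
For $f\in H$ and $x\in L^1(D)$, define
$$c_I(f)=|I|^{\alpha-3/2}\|f\|_{L^2(R_I)},\qquad d_I(x)=|I|^\alpha\,\omega\Big(\frac1{|I|}\int_I|x|\Big).$$

**Theorem 2 (deterministic characterization).** Let $2\le p\le\infty$ and let $A\subset E_p$ be any nonempty set.

(a) If $\sigma$ has an exact gauge, the ULDP holds over $A$ if and only if $\sup_{x\in A}\mathcal N_p\big(c(\sigma(U_x))\big)<\infty$.

(b) If $\omega$ is an upper gauge and $\sup_{x\in A}\mathcal N_p(d(x))<\infty$, the ULDP holds over $A$.

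(c) If $\omega$ is an exact gauge and all $x\in A$ are nonnegative, the condition in (b) is also necessary.

For nonnegative data, the answer therefore depends only on the dyadic averages of $x$, and not on $b$ or $T$. The next theorem needs no gauge.

**Theorem 3 (Gaussian characterization).** Let $2\le p\le\infty$ and let $A\subset E_p$ be nonempty. Let $Z_x$ be the Gaussian field $\mathcal Z\sigma(U_x)$. The following are equivalent.

1. The ULDP holds over $A$.
2. It holds over $A$ with some lower semicontinuous rate functions in place of $\Lambda_x$.
3. For some $\varepsilon,\delta>0$, $\ \inf_{x\in A}\mathbb P(\|X_x^\varepsilon-U_x\|_{\mathcal E_p}<\delta)>0$.
4. $\sup_{x\in A}\mathbb E\|Z_x\|_{\mathcal E_p}<\infty$.

Thus, when the ULDP fails, the infimum in (3) is zero for every $\varepsilon$ and every $\delta$.

**Corollary 4.** Let $2\le p\le\infty$.

(a) Suppose $y^\alpha$ is an exact gauge. The ULDP holds over a set $A\subset E_p$ of nonnegative functions if and only if
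$$\sup_{x\in A}\ \sup_{n\ge0}\ \max_{I\in\mathcal D_n}\ (\log(2+n))^{1/(2\alpha)}\int_Ix<\infty .$$

(b) Suppose $y^\lambda$ is an upper gauge and $0<s<\min(2,\frac1{2\lambda})$. For every $R>0$, the ULDP holds over
$$\{x\in E_p:\|S(t)x\|_\infty\le Rt^{-s/2}\text{ for }0<t\le T\}.$$

The set in (b) is unbounded even in $L^1$, since it contains a fixed multiple of $k^s\sin(k\xi)$ for every $k$. Section 7 extends the sufficient conditions of Theorems 1–3 for $p=\infty$ to dissipative non-Lipschitz drifts, an extension anticipated in [ST].

The Gronwall reduction in Section 5 follows [S1, ST]. The main new ingredients are its converse and the two-sided estimate in Proposition 5. Constants never depend on $x$, $f$, $n$ or the arc $I$.

## 2. Gaussian facts

We use Gaussian concentration and Sudakov's inequality; see [L, LT].

**(G1) Concentration.** Let $\Gamma$ be a centred Gaussian vector in a separable Banach space, and let $s(\Gamma)=\sup_{\|\phi\|\le1}\|\phi(\Gamma)\|_{L^2(\Omega)}$, the supremum being over linear functionals. Then
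$$\mathbb P\big(\big|\|\Gamma\|-\mathbb E\|\Gamma\|\big|>y\,s(\Gamma)\big)\le2e^{-y^2/2}.$$
Since $s(\Gamma)\le2\mathbb E\|\Gamma\|$, all moments of $\|\Gamma\|$ are equivalent, and $\mathbb P(\|\Gamma\|>3y\,\mathbb E\|\Gamma\|)\le2e^{-y^2/2}$.

**(G2) Sudakov's inequality.** If $\zeta_0,\dots,\zeta_k$ are centred and jointly Gaussian, with mutual $L^2$-distances at least $\theta$, then $\theta\sqrt{\log(1+k)}\le C\,\mathbb E\max_j|\zeta_j|$.

We also need two elementary facts.

**(G3)** If $M_j\ge0$ and $\mathbb P(M_j>ys_j)\le2e^{-y^2/2}$ for all $y>0$, then $\mathbb E\sup_jM_j\le C[s]$.

To see this, normalize $[s]=1$ and order the nonzero $s_j$ decreasingly, so that $s_j^2\log(1+j)\le1$. Then $\mathbb P(\sup_jM_j>y)\le2\sum_{j\ge1}(1+j)^{-y^2/2}$, which is integrable over $y\ge2$.

**(G4)** If $\mathbb P(\|\Gamma\|\le K)\ge\kappa>0$, then $\mathbb E\|\Gamma\|\le C_\kappa K$.

Indeed, a centred normal variable with standard deviation $s$ lies in $[-K,K]$ with probability at most $K/s$. Hence $s(\Gamma)\le K/\kappa$, and (G1) gives $\mathbb E\|\Gamma\|\le K+s(\Gamma)\sqrt{2\log(2/\kappa)}$.

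By (G2) and (G3), $[c]$ is equivalent to the norm $\mathbb E\sup_i|c_ig_i|$, where the $g_i$ are independent standard normal variables. Write $I+k$ for the arc $I$ translated by $k|I|$. Translation permutes each $\mathcal D_n$, so for $\gamma>0$,
$$\mathcal N_p\Big(\Big(|I|^\alpha+\sum_{k\in\mathbb Z}e^{-\gamma|k|}c_{I+k}\Big)_I\Big)\le C_\gamma\big(1+\mathcal N_p(c)\big).\tag{2.1}$$

Finally, for deterministic $f$ and $v\in H$, Itô's isometry gives
$$\mathcal B(fv)=\mathbb E[W(v)\,\mathcal Zf],\qquad W(v)=\iint v\,dW.\tag{2.2}$$
Consequently $s(\mathcal Zf)=\sup_{\|v\|_H\le1}\|\mathcal B(fv)\|$ in each path space used below.

## 3. A two-sided estimate for Gaussian convolutions

Let $f\in H$ be deterministic, and bounded on $[t,T]\times D$ for every $t>0$. For $I\in\mathcal D_n$, put
$$a_I(f)=c_I(f)+|I|^\alpha\sup_{[t_{n+2},t_n]\times I}|f|,\qquad Y_n=\sup_{t_{n+1}\le t\le t_n}\|\mathcal Zf(t)\|_p .$$

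**Proposition 5.** The field $\mathcal Zf$ has a continuous version on $(0,T]\times D$, and:

(a) for $1\le p<\infty$, $\ \mathbb EY_n\le C\|a(f)\|_{\ell^p(\mathcal D_n)}$;

(b) for $2\le p\le\infty$, $\ C^{-1}\mathcal N_p(c(f))\le\mathbb E\sup_nY_n\le C\mathcal N_p(a(f))$.

*Proof.* In generation $n$, write $\ell=\ell_n$ and let shifts range over $-2^{n-1}<k\le2^{n-1}$.

For $0<r\le T$ we use the standard bounds
$$G(r,\xi)\le Cr^{-1/2}e^{-|\xi|^2/4r},\qquad|\partial_\xi G|\le Cr^{-1},\qquad|\partial_rG|\le Cr^{-3/2},$$
where $|\xi|$ is distance on the torus. For $z=(t,\xi)$, let $G_z(s,\eta)=G(t-s,\xi-\eta)1_{s<t}$. We also use the standard bound
$$\|G_z-G_{z'}\|_H^2\le C(|t-t'|^{1/2}+|\xi-\xi'|).\tag{3.1}$$
The arcs $I$ and $I+k$ are at distance at least $(|k|-1)\ell$, and $G(r,\cdot)$ has mass one. So for $\xi\in\overline{I+k}$ and $r\le t_n$,
$$\sup_{\eta\in I}G(r,\xi-\eta)\le Cr^{-1/2}e^{-4|k|},\qquad\int_0^{t_n}\!\!\int_IG(r,\xi-\eta)^2\,d\eta\,dr\le C\ell e^{-4|k|}.\tag{3.2}$$

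**Step 1: the effect of one arc on one box.** Let $Q_J=[t_{n+1},t_n]\times\bar J$. Take $z,z'\in Q_{I+k}$ and set $\rho=(|t-t'|^{1/2}+|\xi-\xi'|)/\ell$, so that $\rho\le C$. We claim that
$$\|G_zf1_I\|_H\le Ce^{-2|k|}\ell^{-1/p}a_I,\qquad\|(G_z-G_{z'})f1_I\|_H\le C\rho^{1/2}\ell^{-1/p}a_I.\tag{3.3}$$
Split the time integral at $t_{n+2}$.

- For $s<t_{n+2}$ we have $t-s\asymp t'-s\asymp\ell^2$. Hence $G_z\le C\ell^{-1}e^{-4|k|}$ on $I$, and $|G_z-G_{z'}|\le C\ell^{-1}\rho$. Now use $\ell^{-1}\|f\|_{L^2(R_I)}\le\ell^{-1/p}a_I$.
- For $t_{n+2}\le s\le t_n$ we have $|f|\le\ell^{-\alpha}a_I$ on $I$. Now use (3.2) and (3.1).

This proves (3.3). Taking a geometric mean, the increment in (3.3) is also at most $Ce^{-|k|}\rho^{1/4}\ell^{-1/p}a_I$.

Rescale $Q_{I+k}$ to the unit square and apply Kolmogorov's continuity theorem with a high Gaussian moment. We obtain a continuous version of $\mathcal Z(f1_I)$ such that
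$$M_{I,k}:=\ell^{1/p}\sup_{Q_{I+k}}|\mathcal Z(f1_I)|\quad\text{satisfies}\quad\mathbb EM_{I,k}\le Ce^{-|k|}a_I.\tag{3.4}$$

**Step 2: the mean of one layer.** Since $\mathcal Zf=\sum_{I\in\mathcal D_n}\mathcal Z(f1_I)$,
$$Y_n\le\sum_k\|(M_{I,k})_I\|_{\ell^p(\mathcal D_n)}.$$
For $p<\infty$, (3.4) and the equivalence of moments give (a). For $p=\infty$, (3.4), (G1) and (G3) give $\mathbb EY_n\le C[a]$.

**Step 3: the fluctuations of the layers.** Let $p\ge2$ and $\|v\|_H\le1$. Put $v_I=\|v1_I\|_H$, so that $\sum_{I\in\mathcal D_n}v_I^2\le1$. By (2.2) and (3.4),
$$\ell^{1/p}\sup_{Q_{I+k}}|\mathcal B(f1_Iv)|\le v_I\|M_{I,k}\|_{L^2(\Omega)}\le Ce^{-|k|}a_Iv_I .$$
Sum as in Step 2 and use $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^2}$. This gives
$$\sup_{t_{n+1}\le t\le t_n}\|\mathcal B(fv)(t)\|_p\le Cs_n,\qquad s_n:=\max_{I\in\mathcal D_n}a_I .$$
By (G1), $\mathbb P(Y_n-\mathbb EY_n>Cys_n)\le2e^{-y^2/2}$. Since $[s]\le[a]$, (G3) and Step 2 give
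$$\mathbb E\sup_nY_n\le\sup_n\mathbb EY_n+C[a]\le C\mathcal N_p(a).$$

**Step 4: the lower bound.** For $I\in\mathcal D_n$, set
$$\zeta_I=|I|^{1/p-1}\int_I\mathcal Zf(t_n,\xi)\,d\xi=W(f\psi_I),\qquad\psi_I(s,\cdot)=|I|^{1/p-1}1_{s<t_n}S(t_n-s)1_I .$$
Hölder's inequality gives $\|\zeta\|_{\ell^p(\mathcal D_n)}\le Y_n$. Since $t_n\asymp|I|^2$, there is $\kappa=\kappa(T)>0$ such that
$$0\le\psi_I\le|I|^{1/p-1}\text{ everywhere},\qquad\psi_I\ge\kappa|I|^{1/p-1}\text{ on }R_I .$$
Thus $\|\zeta_I\|_{L^2(\Omega)}\ge\kappa c_I$. The equivalence of moments yields $\|c\|_{\ell^p(\mathcal D_n)}\le C\,\mathbb EY_n$.

It remains to bound $[c]$. There is an integer $M=M(T)$ such that $\psi_J\le\frac\kappa2|I|^{1/p-1}$ on $R_I$ in each of the following cases.

- $|J|\ge2^M|I|$. Here we use $1-1/p\ge1/2$.
- $I,J$ belong to the same generation and $J=I+k$ with $|k|\ge M$. Here we use the Gaussian tail of the heat kernel.

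In both cases,
$$\|\zeta_I-\zeta_J\|_{L^2(\Omega)}\ge\|f(\psi_I-\psi_J)\|_{L^2(R_I)}\ge\kappa c_I/2 .$$
Take any $m$ arcs with $c_I>\theta$. Keep those whose generations lie in the most populated residue class modulo $M$. Within each generation, greedily select arcs at least $M$ positions apart. At least $m/(2M^2)$ arcs remain, and their variables $\zeta_I$, together with $0$, are $\kappa\theta/2$-separated. By (G2),
$$\theta\sqrt{\log(1+m)}\le C\,\mathbb E\sup_nY_n .$$
This bounds $[c]$. ∎

## 4. Estimates for the noiseless solution

Let $U=U_x$, and let $L$ be the Lipschitz constant of $b$. Write $b(U)=b(0)+gU$ with $|g|\le L$. The Feynman–Kac formula gives
$$|U(t)|\le e^{Lt}S(t)|x|+C,\tag{4.1}$$
$$U(t)\ge e^{-Lt}S(t)x-C\qquad\text{if }x\ge0.\tag{4.2}$$
By (4.1), Proposition 5 applies to $f=\sigma(U)$ for every $x\in L^1$. In this section, $a_I$ and $c_I$ refer to this $f$.

**Lemma 6.** If $\omega$ is an upper gauge, then
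$$a_I\le C\Big(|I|^\alpha+\sum_ke^{-\beta|k|}d_{I+k}(x)\Big).$$
If $\omega$ is exact and $x\ge0$, then $d_I(x)\le C(|I|^\alpha+c_I)$.

*Proof.* Let $I\in\mathcal D_n$, $m_I=|I|^{-1}\int_I|x|$ and $\bar m=1+\sum_ke^{-2|k|}m_{I+k}$. By (4.1), (3.2) and Minkowski's integral inequality,
$$\sup_{[t_{n+2},t_n]\times I}|U|+|I|^{-3/2}\|U\|_{L^2(R_I)}\le C\bar m .$$
Since $\bar m\ge1$, (1.2) gives $|\sigma(U)|\le C\omega(\bar m)(1+|U|/\bar m)$. Hence $a_I\le C|I|^\alpha\omega(\bar m)$. Moreover $\bar m\le C\max(1,\max_ke^{-|k|}m_{I+k})$, so (1.2) gives
$$\omega(\bar m)\le C\Big(1+\sum_ke^{-\beta|k|}\omega(m_{I+k})\Big).$$
This proves the first claim.

For the second, (4.2) and the Gaussian lower bound for $G$ give $U\ge m_I/C-C$ on $Q_I$. If $m_I$ exceeds a large constant, then $|\sigma(U)|\ge\omega(m_I)/C$ on $Q_I$, and so $d_I\le Cc_I$. Otherwise $d_I\le C|I|^\alpha$. ∎

**Lemma 7.** If $\sigma$ has an exact gauge, then for every $x\in E_p$,
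$$a_I\le C(|I|^\alpha+c_{I-1}+c_I+c_{I+1}).$$

*Proof.* We use the classical local maximum principle for subsolutions, due to Moser, and recall its proof.

By parabolic regularity, $U$ is a classical solution for $t>0$. Lift it periodically to $\mathbb R$ and put $V=\sqrt{1+U^2}$. Then $(\partial_t-\Delta)V\le Ub(U)/V\le L'V$, where $L'=L+|b(0)|$. So $v=e^{-L't}V$ is a positive subsolution of the heat equation.

For $z=(t,\xi)$ and $r^2<t$, let $P_r(z)=[t-r^2,t]\times[\xi-r,\xi+r]$. Let $\Gamma$ be the backward heat kernel on $\mathbb R$ with pole at $z$. Let $\chi$ be a rescaled smooth cutoff, equal to one on $P_{r/2}(z)$ and vanishing near the bottom and sides of $P_r(z)$. Testing against $\chi\Gamma$ gives
$$v(z)\le\int_{P_r(z)}v\,(\partial_s+\Delta)(\chi\Gamma)\le Cr^{-3}\int_{P_r(z)}v.\tag{4.3}$$

Next we lower the exponent to $\gamma=2\beta\le1$. Choose $\rho\in[0,r)$ and $w\in P_\rho(z)$ maximizing $(r-\rho)^3v(w)^\gamma$, and put $h=(r-\rho)/2$. By maximality, $v\le8^{1/\gamma}v(w)$ on $P_h(w)\subset P_{\rho+h}(z)$. Applying (4.3) at $w$ gives $h^3v(w)^\gamma\le C\int_{P_r(z)}v^\gamma$. Since $r^3v(z)^\gamma\le(2h)^3v(w)^\gamma$, we conclude that
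$$V(z)^{2\beta}\le C_1|P_r(z)|^{-1}\int_{P_r(z)}V^{2\beta}.$$

Choose $\theta$ with $\theta^{2\beta}=1/(2C_1)$. The set $\{V<\theta V(z)\}$ contributes at most $V(z)^{2\beta}/2$ to the right side. On its complement, (1.2) gives $(V/V(z))^\beta\le C\omega(V)/\omega(V(z))$. Therefore
$$\omega(V(z))^2\le Cr^{-3}\int_{P_r(z)}\omega(V)^2 .$$
Exactness means that $\omega(V)\asymp1+|\sigma(U)|$. For $z\in[t_{n+2},t_n]\times I$, take $r=\min(|I|,\sqrt{t_{n+2}}/2)\asymp|I|$. Up to a null set, $P_r(z)$ lies in the lifts of $R_{I-1}$, $R_I$ and $R_{I+1}$. The claim follows. ∎

## 5. Proofs of Theorems 2 and 3

Put $r=\max(p,2)$. Let $\mathcal F=\mathcal E_p$ if $p\ge2$, and $\mathcal F=\mathcal E_p\cap L^8(0,T;L^2)$ if $p<2$. Write $\|\cdot\|_*$ for the norm of $L^8(\Omega;\mathcal F)$, and set $m(x)=\|Z_x\|_*$.

We use two known results.

**Convolution bounds** [ST, Lemma 2.1, Proposition 2.2, Theorem 2.3]. For progressively measurable $g$, $u\in\mathcal A_N$ and $t\le T$,
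$$\mathbb E\sup_{s\le t}\big(\|\mathcal Bg(s)\|_r+\|\mathcal B(gu)(s)\|_r+\|\mathcal Zg(s)\|_r\big)^8\le C_N\,\mathbb E\int_0^t\|g(s)\|_r^8\,ds.\tag{5.1}$$
When the right side is finite, the three processes have continuous paths in $E_r$.

**Salins' criterion** [S1, Theorem 2.13]. Suppose $X_x^\varepsilon$ is a measurable function of $W$, and that replacing $W$ by $W+\varepsilon^{-1/2}\int u$ produces $X_x^{\varepsilon,u}$. Then the ULDP holds over $A$ provided that, for all $N,\delta>0$,
$$\lim_{\varepsilon\to0}\ \sup_{x\in A}\ \sup_{u\in\mathcal A_N}\mathbb P\big(\|X_x^{\varepsilon,u}-X_x^{0,u}\|_{\mathcal E_p}>\delta\big)=0.\tag{5.2}$$

For $p\ge2$ and $x\in E_p$, (5.1) shows that $m(x)<\infty$. For $p<2$ we have a stronger statement.

**Lemma 8.** If $1\le p<2$, then $m(x)\le C(1+\|x\|_1)$.

*Proof.* Use the upper gauge $\omega(y)=y$. Proposition 5(a) and Lemma 6 give
$$\mathbb EY_n\le C\big(\ell_n^{1/2}+\ell_n^{\alpha-1}\|x\|_1\big).$$
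This is summable because $\alpha>1$. Thus $Y_n\to0$ almost surely, $Z_x\in\mathcal E_p$, and $\mathbb E\|Z_x\|_{\mathcal E_p}\le C(1+\|x\|_1)$. Also, by Itô's isometry and (4.1),
$$\mathbb E\|Z_x(t)\|_2^2\le C\int_0^t(t-s)^{-1/2}\big(1+s^{-1/2}\|x\|_1^2\big)\,ds\le C(1+\|x\|_1^2).$$
The equivalence of Gaussian moments completes the proof. ∎

**Proposition 9.** Let $1\le p\le\infty$ and $x\in E_p$. Equation (1.1) has a unique adapted solution with $X-U_x\in\mathcal F$ almost surely. The function $\Lambda_x$ has compact level sets. For $u\in\mathcal A_N$ and $\varepsilon\le1$,
$$\|X_x^{\varepsilon,u}-X_x^{0,u}\|_*\le C_N\sqrt\varepsilon\,m(x).\tag{5.3}$$
Consequently, the ULDP holds over any $A$ with $\sup_Am<\infty$.

*Proof.* Suppose $f$ is deterministic and $\|\mathcal Zf\|_*<\infty$. By (2.2), the operator $v\mapsto\mathcal B(fv)$ maps $H$ to $\mathcal F$ with norm at most $\|\mathcal Zf\|_*$. It is compact, because approximating $\mathcal Zf$ by simple random variables approximates it by finite-rank operators.

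Define
$$\Psi_{\varepsilon,u}(X,X')=\mathcal B\big(b(X)-b(X')\big)+\mathcal B\big((\sigma(X)-\sigma(X'))u\big)+\sqrt\varepsilon\,\mathcal Z\big(\sigma(X)-\sigma(X')\big).$$
By (5.1), for $\varepsilon$ in a bounded set,
$$\mathbb E\sup_{s\le t}\|\Psi_{\varepsilon,u}(X,X')(s)\|_r^8\le C_N\,\mathbb E\int_0^t\|X-X'\|_r^8\,ds.\tag{5.4}$$

*Existence and uniqueness.* For $Y=X-U_x$, equation (1.1) reads
$$Y=\mathcal B(\sigma(U_x)u)+\sqrt\varepsilon Z_x+\Psi_{\varepsilon,u}(U_x+Y,U_x).\tag{5.5}$$
The sum of the first two terms has $\|\cdot\|_*$-norm at most $(N+\sqrt\varepsilon)m(x)$. By (5.4), the right side is a contraction on progressively measurable processes for the norm $(\mathbb E\int_0^Te^{-Kt}\|Y\|_r^8\,dt)^{1/8}$ when $K$ is large. The fixed point lies in $L^8(\Omega;\mathcal F)$, again by (5.4). Stopping gives uniqueness without any moment assumption.

For $u=0$, the iteration exhibits the solution as a measurable function of $W$. Girsanov's theorem and uniqueness identify its shift with $X_x^{\varepsilon,u}$.

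*Stability.* For $X-X'\in L^8(\Omega;\mathcal F)$,
$$X-X'=\Xi+\Psi_{\varepsilon,u}(X,X')\quad\Longrightarrow\quad\|X-X'\|_*\le C_N\|\Xi\|_*.\tag{5.6}$$
Indeed, $e(t)=\mathbb E\int_0^t\|X-X'\|_r^8\,ds$ satisfies $e(t)\le C\|\Xi\|_*^8+C_N\int_0^te$. Apply Gronwall's inequality and then (5.4).

By (5.5) and (5.6), $\|X_x^{0,u}-U_x\|_*\le C_Nm(x)$. Hence, by (5.1),
$$\|\mathcal Z\sigma(X_x^{0,u})\|_*\le m(x)+\big\|\mathcal Z\big(\sigma(X_x^{0,u})-\sigma(U_x)\big)\big\|_*\le C_Nm(x).\tag{5.7}$$
Now
$$X_x^{\varepsilon,u}-X_x^{0,u}=\sqrt\varepsilon\,\mathcal Z\sigma(X_x^{0,u})+\Psi_{\varepsilon,u}(X_x^{\varepsilon,u},X_x^{0,u}),$$
so (5.6) gives (5.3). If $\sup_Am<\infty$, Markov's inequality gives (5.2).

*Level sets.* Let $u_j\to u$ weakly in $H$. By (5.6),
$$\|X_x^{0,u_j}-X_x^{0,u}\|_{\mathcal F}\le C\big\|\mathcal B\big(\sigma(X_x^{0,u})(u_j-u)\big)\big\|_{\mathcal F}.$$
This tends to zero by (5.7) and the compactness noted at the start of the proof. Thus each level set is the continuous image of a weakly compact ball. ∎

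**Proof of Theorem 3.** Proposition 9 and the equivalence of moments give (4)⇒(1)⇒(2).

(2)⇒(3). Let $\tilde\Lambda_x$ be the rate functions. For each fixed $x$, (5.3) shows that $X_x^\varepsilon\to U_x$ in probability. The large deviation upper bound then forces $U_x$ to lie in the closed set $\{\tilde\Lambda_x\le s\}$ for every $s>0$. So $\tilde\Lambda_x(U_x)=0$. The uniform lower bound at $\varphi=U_x$ now gives an $\varepsilon>0$ with
$$\inf_{x\in A}\mathbb P(\|X_x^\varepsilon-U_x\|_{\mathcal E_p}<1)\ge e^{-1/\varepsilon}.$$

(3)⇒(4). Suppose the events $\Omega_x=\{\|X_x^\varepsilon-U_x\|_{\mathcal E_p}<\delta\}$ all have probability at least $\kappa>0$. Put
$$g(t)=\big(\sigma(X_x^\varepsilon(t))-\sigma(U_x(t))\big)\,1\{\|X_x^\varepsilon(t)-U_x(t)\|_p<\delta\}.$$
By (5.1), $\mathbb E\|\mathcal Zg\|_{\mathcal E_p}^8\le C\delta^8$. By the local property of stochastic integrals, almost surely on $\Omega_x$,
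$$\sqrt\varepsilon Z_x=(X_x^\varepsilon-U_x)-\mathcal B\big(b(X_x^\varepsilon)-b(U_x)\big)-\sqrt\varepsilon\,\mathcal Zg .$$
Markov's inequality therefore gives
$$\mathbb P\Big(\|Z_x\|_{\mathcal E_p}\le(1+LT)\delta\varepsilon^{-1/2}+C\delta\kappa^{-1/8}\Big)\ge\kappa/2\qquad(x\in A).$$
Now (G4) gives (4). ∎

**Proof of Theorem 2.** Apply Proposition 5(b) to $f=\sigma(U_x)$:
$$C^{-1}\mathcal N_p(c)\le\mathbb E\|Z_x\|_{\mathcal E_p}\le C\mathcal N_p(a).$$
Using (2.1), we have the following.

- Under the hypothesis of (a), Lemma 7 gives $\mathcal N_p(a)\le C(1+\mathcal N_p(c))$.
- Under the hypothesis of (b), Lemma 6 gives $\mathcal N_p(a)\le C(1+\mathcal N_p(d))$.
- Under the hypothesis of (c), Lemma 6 gives $\mathcal N_p(d)\le C(1+\mathcal N_p(c))$.

Theorem 3 now gives all three statements. ∎

## 6. Proofs of Theorem 1 and Corollary 4

Every gauge satisfies $\omega(y)\le Cy$ for $y\ge1$. If $p<2$, then $\alpha>1$, so (1.3) always holds. In that case Theorem 1 follows from Lemma 8 and Proposition 9.

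Assume from now on that $p\ge2$. By (1.2), $d_I(Rx)\asymp d_I(x)$ for fixed $R>0$. By Theorem 2, it therefore suffices to study $\mathcal N_p(d(x))$ on the unit ball of $L^q$.

### Sufficiency for $q>1$

Condition (1.3) always holds for $q=2$, and $L^q$-bounded sets with $q>2$ are $L^2$-bounded. So we may assume $q\le2$. We may also replace $\omega$ by the upper gauge $y^\lambda$ with $\lambda=\min(1,\alpha q)$. Note that $\lambda p\ge q$.

Let $\|x\|_q\le1$ and $e_I=|I|^{1/q-1}\int_I|x|$. Then
$$d_I=|I|^{\alpha-\lambda/q}e_I^\lambda\le Ce_I^\lambda,\qquad\sum_{I\in\mathcal D_n}e_I^q\le1 .$$
Hence $\sup_n\|d\|_{\ell^p(\mathcal D_n)}\le C$. To bound $[d]$, it is enough to prove the following count over all generations:
$$\#\{I:e_I>\theta\}\le C_q\,\theta^{-q}\log(2/\theta)\qquad(0<\theta\le1).\tag{6.1}$$

Put $h_n=\ell_n^{-1/q}$, $M=(3/\theta)^{1/(q-1)}$ and
$$x_n=|x|\,1\{\theta h_n/3<|x|\le Mh_n\}.$$
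Suppose $I\in\mathcal D_n$ and $e_I>\theta$. Then the average of $|x|$ over $I$ exceeds $\theta h_n$. Values at most $\theta h_n/3$ contribute at most $\theta h_n/3$ to this average. Values above $Mh_n$ contribute at most
$$\ell_n^{-1}(Mh_n)^{1-q}\|x\|_q^q\le\theta h_n/3 .$$
So the average of $x_n$ over $I$ exceeds $\theta h_n/3$, and Jensen's inequality gives $\int_Ix_n^q\ge(\theta/3)^q$.

At each point of $D$, at most $1+q\log_2(3M/\theta)$ of the functions $x_n$ are nonzero. Therefore
$$(\theta/3)^q\,\#\{I:e_I>\theta\}\le\sum_n\int_Dx_n^q\le1+q\log_2(3M/\theta).$$
This proves (6.1).

### Sufficiency for $q=1$

Put $\delta_n=2^{-\alpha n}\omega(2^n)$. We first note that (1.3) is equivalent to $[\delta]<\infty$. If $[\delta]<\infty$, the series converges with $K=2[\delta]^2$. Conversely, if the series converges, enlarge $K$ until its sum is at most $\frac12$. Then $\#\{n:\delta_n>\theta\}\le\frac12e^{K/\theta^2}$, which gives $[\delta]^2\le K$.

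Assume $[\delta]<\infty$ and $\|x\|_1\le1$, and put $\mu_I=\int_I|x|$. Since $\delta$ is bounded, $\omega(y)\le C(1+y^\alpha)$. Thus $d_I\le C(|I|^\alpha+\mu_I^\alpha)$. Since $\alpha p\ge1$, we get $\sup_n\|d\|_{\ell^p(\mathcal D_n)}\le C$.

By (1.2), we also have $d_I\le C\delta_n\mu_I^\beta$ for $I\in\mathcal D_n$. So arcs with $d_I>\theta$ occur only if $\theta\le C$, and only in at most $e^{C/\theta^2}$ generations. Each generation contains at most $(C/\theta)^{1/\beta}$ of them. Hence $[d]\le C$.

### Necessity

Suppose $\omega$ is exact and the ULDP holds over the set in Theorem 1(b). By Theorem 2(c), $\mathcal N_p(d(x))$ is bounded on nonnegative continuous $x$ with $\|x\|_q\le1$.

For $I\in\mathcal D_n$, let $x$ be the tent function on $I$ of height $|I|^{-1/q}$. Then $\|x\|_q\le1$ and $d_I(x)\asymp|I|^\alpha\omega(|I|^{-1/q})$. Boundedness in $n$, together with (1.2), gives $\omega(y)=O(y^{\alpha q})$. This is (1.3) for $q>1$.

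If $q=1$, the tent has mass $\frac12$. For each $j\le n$, the ancestor $J\in\mathcal D_j$ of $I$ therefore has $d_J(x)\asymp\delta_j$. Thus $[(\delta_j)_{j\le n}]$ is bounded in $n$, and $[\delta]<\infty$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 4

(a) Here $d_I=(\int_Ix)^\alpha$. An arc $I\in\mathcal D_n$ lies in $n+1$ dyadic arcs $J$, each with $d_J\ge d_I$. So $d_I\sqrt{\log(2+n)}\le[d]$, and Theorem 2(c) gives necessity.

Conversely, the stated condition with $n=0$ bounds the mass, and hence bounds $\sup_n\|d\|_{\ell^p(\mathcal D_n)}$. The condition also confines arcs with $d_I>\theta$ to at most $e^{C/\theta^2}$ generations, with at most $C\theta^{-1/\alpha}$ such arcs in each. Thus $[d]\le C$, and Theorem 2(b) applies.

(b) Since $s<2$, Gronwall's inequality gives $\|U_x(t)-S(t)x\|_\infty\le C$. Hence $|\sigma(U_x(t))|\le Ct^{-\lambda s/2}$ and $a_I\le C|I|^{\alpha-\lambda s}$. Because $\lambda s<\frac12$, this gives $\mathcal N_p(a)\le C$. Apply Proposition 5(b) and Theorem 3. ∎

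## 7. Dissipative drifts

**Theorem 10.** Let $p=\infty$. Assume only that $b$ is locally Lipschitz and that, for some $L\ge0$, $b(y)-b(z)\le L(y-z)$ whenever $y>z$. Then the following remain true: Theorem 1(a), sufficiency in Theorem 2(a), Theorem 2(b), and (4)⇒(1) in Theorem 3.

*Proof.* We use the Lipschitz solution map of [S2], and include the short argument.

Suppose that $X_i=\mathcal Bb(X_i)+\zeta_i$ on $[0,t]$ for $i=1,2$, with all functions continuous. Put $\zeta=\zeta_1-\zeta_2$, $K=\sup_{[0,t]\times D}|\zeta|$ and $w=X_1-X_2-\zeta$. Then $w(0)=0$, and $(\partial_s-\Delta)w=g(w+\zeta)$ for a bounded function $g\le L$.

Let $\bar w(s)=K(2e^{Ls}-1)$. Since $0\le\bar w\pm\zeta\le2Ke^{Ls}$,
$$(\partial_s-\Delta-g)(\bar w\mp w)=2LKe^{Ls}-g(\bar w\pm\zeta)\ge0 .$$
The maximum principle gives $|w|\le\bar w$. Therefore
$$\sup_{[0,t]\times D}|X_1-X_2|\le2e^{Lt}\sup_{[0,t]\times D}|\zeta_1-\zeta_2|.\tag{7.1}$$
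Local solutions exist by contraction. For forcing $\zeta_2=0$, the equation is an ordinary differential equation with a global solution, and comparison with it through (7.1) rules out blow-up. So the map from the forcing to the solution is globally defined, non-anticipating and Lipschitz.

Composing with this map removes the drift term from the fixed-point and Gronwall arguments of Proposition 9. That proposition, including (5.6), therefore remains valid.

The only other properties of $b$ used in the sufficiency proofs are (4.1), interior regularity, and the bound $Ub(U)\le L'(1+U^2)$ in Lemma 7. All three hold under the present assumptions. ∎
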